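# Single-Pass Vertex-Connectivity Network Design

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the vertex-connectivity survivable network design problem (VC-SNDP) when the weighted edges of an $n$-vertex graph are read in a single pass. The goal is a cheapest subgraph that joins each pair of vertices by a prescribed number, at most $k$, of internally disjoint paths. The best known algorithm has approximation ratio $O(tk)$ in $\tilde O(k^{1-1/t}n^{1+1/t})$ space, while the ratio in the known lower bound does not grow with $k$.

We remove the factor $k$ from the approximation ratio. For every $0<\epsilon\le 1$, we give a deterministic algorithm with ratio $O(t/\epsilon)$ that uses
$$\tilde O\big(k^{3+\epsilon}\,n^{1+1/t}\big)$$
space. The subgraph it stores serves all requirement functions at once. For $k\le n^{O(1/t)}$, the trade-off between space and approximation matches the lower bound up to a constant factor in $t$. In particular, for polylogarithmic $k$, the best semi-streaming ratio is $\Theta(\log n/\log\log n)$.

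## 1 Introduction

In the *survivable network design* problem, we are given a weighted graph and a connectivity requirement for each pair of vertices. The task is to buy a cheapest set of edges that provides each pair with the required number of disjoint paths. If the paths need only be edge-disjoint, the problem admits a $2$-approximation [15]. If they must be internally vertex-disjoint (VC-SNDP), it is hard to approximate within $k^{\Omega(1)}$, where $k$ is the largest requirement [6].

A similar gap appears in the streaming model, where the obstacle is memory rather than time. Chekuri, Jain, Mahabadi and Vakilian [8] asked how well vertex-connectivity network design can be approximated in a stream. With space $\mathrm{poly}(k)\cdot\tilde O(n^{1+1/t})$, they obtained ratio $O(t)$ for edge connectivity, but only $O(tk)$ for VC-SNDP. This leaves two questions:

1. Must the streaming approximation ratio of VC-SNDP grow with $k$?
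2. Does every graph contain a sparse subgraph that approximately preserves the optimum of every VC-SNDP instance, with a loss independent of $k$?

**The model.** Let $G=(V,E,w)$ be a simple undirected graph with $n$ vertices and weights $w:E\to\{0,1,\dots,W\}$. For an edge set $F$ and distinct $a,b\in V$, let $\kappa_F(a,b)$ be the maximum number of internally vertex-disjoint $a$–$b$ paths in $(V,F)$. The edge $ab$, if present, counts as one path. Given requirements $r(a,b)\le k$, a set $F\subseteq E$ is *feasible* if $\kappa_F(a,b)\ge r(a,b)$ for all pairs. The objective is to minimize $w(F)$.

The algorithm knows $V$ and $k$, and reads each edge once, in adversarial order. The requirements are needed only after the stream ends and are not charged to the space. As in [8], the running time after the stream is unrestricted and $\log W=\log^{O(1)}n$. The notation $\tilde O$ hides factors polylogarithmic in $n$. We assume $1\le t\le\log_2 n$.

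A set $H\subseteq E$ is a *$(k,\rho)$-sparsifier* of $G$ if for every $F\subseteq E$ there is $F^*\subseteq H$ such that
$$w(F^*)\le\rho\cdot w(F)\qquad\text{and}\qquad \kappa_{F^*}(a,b)\ge\min\{k,\kappa_F(a,b)\}\ \text{ for all } a\ne b.$$
Whatever the requirements are, an optimal solution within such an $H$ is a $\rho$-approximation for $G$.

**Our contribution.** We construct, deterministically and in one pass, a $(k,O(t/\epsilon))$-sparsifier with $\tilde O(k^{3+\epsilon}n^{1+1/t})$ edges (Theorems 2.1 and 2.2). Thus, with a space overhead polynomial in $k$, the answer to the first question is no and the answer to the second is yes.

An approximation ratio of $\rho$ requires $\Omega(kn+n^{1+\Omega(1/\rho)})$ bits [8, 16]. Hence, for $k\le n^{O(1/t)}$ and $t=O(\log n/\log\log n)$, the best ratio attainable in $n^{1+\Theta(1/t)}$ space is $\Theta(t)$. This is the same trade-off as for a single shortest path [12]. Our algorithm also gives a constant ratio in $n^{2-\Omega(\gamma)}$ space for all $k\le n^{1/3-\gamma}$, for any fixed $\gamma>0$.

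We do not determine the optimal dependence of the *space* on $k$. Our bound has a factor $k^{3+\epsilon}$, whereas both the lower bound and the $O(tk)$-approximation of [8] are at most linear in $k$.

**Related work.** The closest work is [8], which stores a vertex-fault-tolerant spanner [5]. Besides the ratio $O(tk)$, it proves the ratio $O(\beta t)$, where $\beta$ is the integrality gap of the cut relaxation. This gives $O(t)$ for edge and element connectivity, for VC-SNDP with $k\le2$, and for $k$-connected spanning subgraphs when $n=\Omega(k^3)$. It cannot do so for general VC-SNDP, where $\beta=k^{\Omega(1)}$ [6]. Earlier, Jin, Kapralov, Mahabadi and Vakilian [16] obtained ratio $O(t\log k)$ for edge connectivity. In the online setting, the recent algorithm of Long, Mahabadi and Tarnawski [18] for vertex-connectivity augmentation has a competitive ratio that grows linearly with $k$.

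Our streaming procedure promotes vertices through levels, as do the spanner algorithms of [2, 3, 11]. Its guarantee is related to the bounded-degree faults of Bodwin, Haeupler and Parter [4]. Our faults, however, are directed, and only their out-degree is bounded.

Our analysis uses the random terminal sets of Chuzhoy and Khanna [10] and the standard uncrossing argument for element connectivity [9, 13]. It also uses the Baker–Pixley interpolation formula for lattices [1] and a union bound in the style of sample compression [17]. Lemma 3.5 is in the spirit of results showing that two systems of disjoint paths can be rerouted to interact only polynomially many times [7, 14]. The facts we take from these works are proved below.

**Techniques' overview.** The analysis in [8] that gives $O(tk)$ replaces each discarded edge $uv$ by $k$ disjoint short paths. We replace it by $O(t)$ edges in total.

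Deleting $uv$ creates deficient vertex cuts, each with $u$ on one side and $v$ on the other. A short $u$–$v$ path repairs such a cut unless it runs through the cut's separator. To get around the separator, we replace a step from $p$ to $y$ by two edges $px$ and $pz$. Here $x$ and $z$ lie before and after $y$ on a flow path of the existing network. Typically, if both $x$ and $z$ are in the separator or on the side of $p$, then $y$ is strictly on the side of $p$.

Different demand pairs have different flows. We show that one pair can spoil only $O(k^3)$ of the triples $(x,y,z)$ formed along the flow of another. Consequently, only polynomially many steps out of any vertex are unsuitable. The streaming procedure guarantees that short walks from $u$ and $v$ can avoid these steps and still meet.

This yields a random set of $O(t)$ edges that repairs any given demand pair with good probability. There are too many pairs for a direct union bound. Uncrossing shows that a failure of several such sets is always witnessed by a pair from a short list determined by only two of them. Hence constantly many independent sets suffice.

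## 2 A streaming algorithm

This section presents the algorithm (Sec. 2.1) and its analysis (Sec. 2.2), except for one lemma that is proved in Sec. 3. We establish the following two theorems.

**Theorem 2.1.** *For all integers $k,t\ge1$ and $c\ge3$, there is a deterministic single-pass algorithm that processes each edge in polynomial time and outputs a $(k,\,4c(2t-1))$-sparsifier with*
$$O\Big(t^4k^3\,(t^2k^3\log n)^{2/(c-2)}\;n^{1+1/t}\log (2+W)\Big)$$
*edges. Its space is within a polylogarithmic factor of this bound.*

**Theorem 2.2.** *For every $0<\epsilon\le1$, VC-SNDP with requirements at most $k$ admits a deterministic single-pass $O(t/\epsilon)$-approximation in $\tilde O(k^{3+\epsilon}n^{1+1/t})$ space.*

Throughout, we use the parameters
$$M=\lceil 6k^3\ln n\rceil,\qquad \eta=(600\,c^2t^2M)^{-1/(c-2)},\qquad \theta=\frac{\eta}{6t},$$
$$B=\Big\lceil \frac{101k^3}{\theta^2}\Big\rceil,\qquad D=12\,tB\,\lceil n^{1/t}\rceil,\qquad \delta=\frac{2tB}{D}.$$

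### 2.1 The Algorithm

#### 2.1.1 Procedure MEET

This procedure ignores weights. For each vertex $p$, it maintains a *level* $\mathrm{lev}(p)$ and lists $L_0(p),\dots,L_{\mathrm{lev}(p)}(p)$ of neighbors of $p$. The vertices in $L_i(p)$ have level at least $i$. Every list except the last has exactly $D$ entries and never changes again.

**Definition (distributions, near).** For $i\le\mathrm{lev}(p)$, define a probability distribution $\pi_i(p)$ on $V$ as follows. The distribution $\pi_0(p)$ is the point mass at $p$, and
$$\pi_{i+1}(p)=\frac1D\sum_{q\in L_i(p)}\pi_i(q).$$
The *overlap* of two distributions is $\mathrm{ov}(\pi,\pi')=\sum_{x}\min\{\pi(x),\pi'(x)\}$. Two vertices $q,q'$ of level at least $i$ are *$i$-near* if $\mathrm{ov}(\pi_i(q),\pi_i(q'))\ge\delta$.

> **Procedure MEET.** Initially all levels are $0$ and all lists are empty. When an edge arrives:
>
> 1. Name its endpoints $u,v$ so that $i:=\mathrm{lev}(u)\le\mathrm{lev}(v)$.
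> 2. If at least $B$ entries of $L_i(u)$ are $i$-near to $v$, discard the edge.
> 3. Otherwise, store the edge and append $v$ to $L_i(u)$. If $L_i(u)$ now has $D$ entries, set $\mathrm{lev}(u)\leftarrow i+1$.

The distributions are not stored. Each can be recomputed from the lists in polynomial time, using $O(n)$ numbers of $O(t\log D)$ bits.

#### 2.1.2 The main algorithm

Partition the edges into classes by weight: weight $0$, and weights in $[2^j,2^{j+1})$ for $j=0,1,\dots$. Run a separate copy of MEET on each class, and output the union of the stored edges.

### 2.2 Analysis

We first consider one copy of MEET, and let $H$ denote the set of edges that it stores.

**Lemma 2.3.** *All levels are at most $t-1$. In particular, $|H|\le ntD$.*

*Proof.* Let $\mathrm{Ent}$ denote entropy in nats. We show that whenever $L=L_i(p)$ becomes full,
$$\mathrm{Ent}(\pi_{i+1}(p))>\min_{q\in L}\mathrm{Ent}(\pi_i(q))+\frac{\ln n}{t}.\tag{1}$$
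This suffices, since a distribution $\pi_t(p)$ would then have entropy greater than $\ln n$.

Each entry of $L$ is $i$-near to at most $B-1$ earlier entries. Therefore
$$\sum_{q,q'\in L}\mathrm{ov}(\pi_i(q),\pi_i(q'))\le D+2(B-1)D+\delta D^2\le 4tBD.$$

Choose $Q$ uniformly from $L$ and draw $Z$ from $\pi_i(Q)$, so that $Z$ has law $\pi_{i+1}(p)$. For each $x\in V$, sort $L$ by non-increasing value of $\pi_i(q)(x)$, and let $\mathrm{pos}_x(q)\ge1$ be the position of $q$. Then
$$\mathrm{pos}_x(q)\cdot\pi_i(q)(x)\le\sum_{q'\in L}\min\{\pi_i(q)(x),\pi_i(q')(x)\}.$$
Hence $R=\mathrm{pos}_Z(Q)$ satisfies $\mathbb E[R]\le4tB$.

A positive integer random variable with mean $\mu$ has entropy at most $1+\ln\mu$, because the geometric distribution is extremal (cf. [19]). Since $R$ and $Z$ determine $Q$,
$$\mathrm{Ent}(Q\mid Z)\le\mathrm{Ent}(R)\le1+\ln(4tB)<\ln(12tB).$$
Inequality (1) now follows from $\mathrm{Ent}(Z)=\mathrm{Ent}(Z\mid Q)+\ln D-\mathrm{Ent}(Q\mid Z)$ and the choice of $D$. ∎

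An *arc* of $H$ is an ordered pair $(p,y)$ with $py\in H$.

**Lemma 2.4.** *Suppose that some arcs of $H$ are blocked, with fewer than $B$ blocked arcs leaving each vertex. For every discarded edge $uv$, there are a walk from $u$ and a walk from $v$ that end at the same vertex, use only unblocked arcs, and have total length at most $2t-1$.*

*Proof.* Suppose that $uv$ was discarded with $i=\mathrm{lev}(u)\le\mathrm{lev}(v)$. At least $B$ entries of $L_i(u)$ are $i$-near to $v$. For one of them, $q$, the arc $(u,q)$ is unblocked.

The distribution $\pi_i(p)$ is the law of the endpoint of an $i$-step random walk from $p$. Its steps choose uniformly from the current vertex's lists $L_{i-1},L_{i-2},\dots,L_0$, in this order. Such a walk uses a blocked arc with probability at most $iB/D$.

Let $Z_q$ and $Z_v$ be the sets of endpoints of the unblocked walks of this form from $q$ and from $v$. If they were disjoint, then
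$$\mathrm{ov}(\pi_i(q),\pi_i(v))\le\pi_i(q)(V\setminus Z_q)+\pi_i(v)(Z_q)\le 2iB/D<\delta,$$
a contradiction. So the two walks can meet. Together with the arc $(u,q)$, their length is $2i+1\le 2t-1$. ∎

The next lemma is the core of the analysis and is proved in Sec. 3. The set $F$ in its statement may contain edges of all weight classes.

**Lemma 2.5.** *Let $e$ be an edge discarded by MEET, and let $F$ be any edge set on $V$ that contains $e$. There is a set $J\subseteq H$ with $|J|\le c(4t-2)$ such that*
$$\kappa_{(F\setminus\{e\})\cup J}(a,b)\ge\min\{k,\kappa_F(a,b)\}\qquad\text{for all }a\ne b.$$

*Proof of Theorem 2.1.* Given $F\subseteq E$, process its discarded edges one at a time. Replace each such edge $e$ by the set $J$ that Lemma 2.5 provides for the current edge set and the copy of MEET that discarded $e$.

Each replacement preserves all connectivities up to $k$ and adds only stored edges. Every edge of $J$ has weight at most $2w(e)$, so $w(J)\le4c(2t-1)w(e)$. The final set consists of stored edges and has weight at most $4c(2t-1)w(F)$.

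By Lemma 2.3, each class stores $O(t^2Bn^{1+1/t})=O(t^4k^3\eta^{-2}n^{1+1/t})$ edges. The size bound follows since $\eta^{-2}=O\big((t^2k^3\log n)^{2/(c-2)}\big)$. ∎

*Proof of Theorem 2.2.* Apply Theorem 2.1 with $c=2+\lceil6/\epsilon\rceil$. After the stream, enumerate the subsets of the sparsifier, reusing space, and output a cheapest feasible one. ∎

## 3 Replacing a discarded edge

This section proves Lemma 2.5. Fix the discarded edge $e=uv$ and the set $F\ni e$, and let $F_0=F\setminus\{e\}$. Sec. 3.1 reduces the lemma to two statements, which are proved in Sec. 3.2 and Sec. 3.3.

### 3.1 Separations and patches

A *separation* is a map $\chi:V\to\{-1,0,1\}$. Its zeros form the separator. An edge $xy$ *crosses* $\chi$ if $\chi(x)\chi(y)=-1$. The *order* $\mathrm{ord}_K(\chi)$ with respect to an edge set $K$ is the number of zeros of $\chi$ plus the number of edges of $K$ that cross $\chi$.

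For an ordered pair $\sigma=(a,b)$ of distinct vertices, a *$\sigma$-separation* is one with $\chi(a)=1$ and $\chi(b)=-1$. We write $\bar\sigma=(b,a)$. Menger's theorem takes the following form.

**Observation 3.1.** *$\kappa_K(a,b)$ is the minimum of $\mathrm{ord}_K$ over all $(a,b)$-separations. The minimum is attained by a separation that is crossed by no edge of $K$ other than $ab$.*

Let $\wedge$ and $\vee$ denote the pointwise minimum and maximum.

**Observation 3.2.** *$\mathrm{ord}_K(-\chi)=\mathrm{ord}_K(\chi)$ and $\mathrm{ord}_K(\chi\wedge\psi)+\mathrm{ord}_K(\chi\vee\psi)\le\mathrm{ord}_K(\chi)+\mathrm{ord}_K(\psi)$.*

Indeed, each vertex contributes equally to the two sides of the inequality. An edge $xy$ contributes $\max\{|\chi(x)-\chi(y)|-1,0\}$ to $\mathrm{ord}_K(\chi)$. This is a convex function of $\chi(x)-\chi(y)$, and hence submodular.

From now on, a *minimum $\sigma$-separation* is a $\sigma$-separation of minimum order with respect to $F_0$. By Observation 3.2, these are closed under $\wedge$ and $\vee$.

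**Definition (critical, tight, patch).**

- An ordered pair $\sigma$ is *critical* if $\kappa_{F_0}(\sigma)<\min\{k,\kappa_F(\sigma)\}$. In this case $\kappa_F(\sigma)=\kappa_{F_0}(\sigma)+1\le k$.
- A separation $\chi$ is *tight for* a critical pair $\sigma$ if it is a minimum $\sigma$-separation with $\chi(u)=1$ and $\chi(v)=-1$.
- A *patch* is a non-empty set of at most $4t-2$ edges of $H$.
- A patch $J$ *fails* the critical pair $(a,b)$ if $ab\in J$, or if some separation that is tight for $(a,b)$ is crossed by no edge of $J$.

If there is no critical pair, then Lemma 2.5 holds with $J=\emptyset$. We therefore assume that one exists.

**Lemma 3.3.** *There is a probability distribution over patches under which each critical pair is failed with probability at most $\eta$.*

**Lemma 3.4.** *There are sets $\Sigma(x,y)$ of critical pairs, for $x,y\in V$, each of size at most $9M$, with the following property. Let $\chi$ be tight for some critical pair and let $\emptyset\neq Y\subseteq V$. Then there are $x,y\in Y$, a pair $\sigma^*\in\Sigma(x,y)$, and a separation $\chi^*$ tight for $\sigma^*$, such that $\chi^*$ agrees with $\chi$ on $Y$.*

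*Proof of Lemma 2.5.* Draw $J_1,\dots,J_c$ independently from the distribution of Lemma 3.3, and let $J$ be their union. Let $Y_i$ be the set of endpoints of the edges of $J_i$, so $|Y_i|<8t$.

Suppose that $\kappa_{F_0\cup J}(a,b)<\min\{k,\kappa_F(a,b)\}$ for some $a,b$. Then $(a,b)$ is critical and $\kappa_{F_0\cup J}(a,b)=\kappa_{F_0}(a,b)$. Observation 3.1, applied to $F_0\cup J$, gives a minimum $(a,b)$-separation $\chi$ that is crossed by no edge of $J$ other than $ab$. The edge $e$ crosses $\chi$, because $\mathrm{ord}_F(\chi)\ge\kappa_F(a,b)>\mathrm{ord}_{F_0}(\chi)$. After swapping $a,b$ and negating $\chi$ if necessary, $\chi$ is tight for $(a,b)$. There are two cases.

- If $ab\in J$, then each patch either contains $ab$ or has no edge crossing $\chi$. So all $c$ patches fail $(a,b)$.
- If $ab\notin J$, apply Lemma 3.4 with $Y=\bigcup_iY_i$. No edge of $J$ crosses $\chi^*$, so all $c$ patches fail $\sigma^*$.

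In either case, there are indices $i,i'$, possibly equal, such that all patches fail a common critical pair from the following list: the ordered pairs of endpoints of edges of $J_i$, together with the pairs in $\Sigma(x,y)$ for $x\in Y_i$ and $y\in Y_{i'}$.

Fix $i,i'$ and condition on $J_i$ and $J_{i'}$. The list is then determined and has at most $8t+9M(8t)^2\le584Mt^2$ members. The remaining patches, at least $c-2$ in number, all fail a given member with probability at most $\eta^{c-2}$. Hence $J$ violates the conclusion of the lemma with probability at most
$$584\,c^2Mt^2\,\eta^{c-2}<1.\qquad∎$$

### 3.2 Repairing a single pair

Our goal here is Lemma 3.3. A vertex is *active* for a critical pair $\sigma$ if it is a zero of some minimum $\sigma$-separation.

A critical pair $\tau$ *breaks* a triple of vertices $(x,y,z)$ if some minimum $\tau$-separation $\psi$ satisfies
$$\psi(x)\ge0,\qquad\psi(y)\le0,\qquad\psi(z)\ge0.$$
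The triple is *bad* for $\tau$ if $\tau$ or $\bar\tau$ breaks it. If it is not bad, then every minimum $\tau$-separation $\psi$ satisfies
$$\psi(x),\psi(z)\ge0\ \Rightarrow\ \psi(y)=1,\qquad\qquad\psi(x),\psi(z)\le0\ \Rightarrow\ \psi(y)=-1.\tag{2}$$
Note that $(y,y,y)$ is bad for $\tau$ exactly when $y$ is active for $\tau$.

**Lemma 3.5.** *Let $A$ be a set of vertices that are active for a critical pair $\sigma$. There is a collection of $k\lfloor|A|/(5k)\rfloor$ triples of vertices of $A$ such that, for every critical pair $\tau$, fewer than $16k^3$ of the triples are bad for $\tau$.*

*Proof.* The proof has four steps.

**The split network.** Form a digraph with two nodes $x^{\rm in},x^{\rm out}$ for each $x\in V$. It has an arc $(x^{\rm in},x^{\rm out})$ for each $x$, and arcs $(x^{\rm out},y^{\rm in})$ and $(y^{\rm out},x^{\rm in})$ for each $xy\in F_0$. For a separation $\chi$, let
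$$U(\chi)=\{x^{\rm in}:\chi(x)\ge0\}\cup\{x^{\rm out}:\chi(x)=1\}.$$
Exactly $\mathrm{ord}_{F_0}(\chi)$ arcs leave $U(\chi)$.

For each critical pair $\tau=(a,b)$, fix $\kappa_{F_0}(\tau)\le k-1$ internally disjoint $a$–$b$ paths in $F_0$, called the *$\tau$-paths*. View them as arc-disjoint directed paths from $a^{\rm out}$ to $b^{\rm in}$, and let $\Phi_\tau$ be their arc set.

Let $\psi$ be a minimum $\tau$-separation. Every $\tau$-path must leave $U(\psi)$, and there are exactly as many leaving arcs as paths. Therefore:

> $(*)$ Every arc leaving $U(\psi)$ belongs to $\Phi_\tau$, and no arc of $\Phi_\tau$ enters $U(\psi)$.

In particular, each vertex of $A$ is an internal vertex of exactly one $\sigma$-path.

**Choosing the triples.** For $x\in A$, let $\chi_x$ be the pointwise smallest minimum $\sigma$-separation with $\chi_x(x)\ge0$. Since $x$ is active, $\chi_x(x)=0$. Sort $A$ by non-decreasing value of $\sum_{s\in V}\chi_x(s)$.

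If $x,y\in A$ and $\chi_x(y)=1$, then $\chi_y\le\chi_x$ and $\chi_y\neq\chi_x$, so $y$ precedes $x$. This has two consequences.

- The sorted order agrees with the order along each $\sigma$-path. Indeed, if $y$ comes before $x$ on such a path, then $(*)$ gives $\chi_x(y)=1$.
- For every non-empty prefix $P$ of the sorted order, the minimum $\sigma$-separation $\chi_P=\bigvee_{x\in P}\chi_x$ is non-negative on $P$ and non-positive on $A\setminus P$.

Cut the sorted order into $\lfloor|A|/(5k)\rfloor$ *blocks* of $5k$ consecutive vertices, ignoring the remainder. Within each block, group the vertices on each $\sigma$-path into consecutive triples, listed in path order. At most $2(k-1)$ vertices of a block are left over, so each block yields at least $k$ triples. Keep exactly $k$ from each block.

The *segment* of a triple $(x,y,z)$ is the part of its $\sigma$-path from $x$ to $z$. In the digraph, it runs from $x^{\rm out}$ to $z^{\rm in}$. The segments are pairwise vertex-disjoint. Applying $(*)$ to $\chi_P$, where $P$ is a union of initial blocks, gives:

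> $(**)$ If triple $i$ is in an earlier block than triple $j$, then for some minimum $\sigma$-separation $\chi$, the directed segment of $i$ lies inside $U(\chi)$ and that of $j$ lies outside $U(\chi)$.

**Comparing two flows.** For a critical pair $\tau$, let $\Delta_\tau$ consist of the arcs of $\Phi_\sigma\setminus\Phi_\tau$ and the reversals of the arcs of $\Phi_\tau\setminus\Phi_\sigma$. The total excess of out-degree over in-degree in $\Delta_\tau$ is at most $2(k-1)$. So $\Delta_\tau$ decomposes into directed cycles and fewer than $2k$ directed paths. Fix such a decomposition. By $(*)$:

- no arc of $\Delta_\tau$ enters $U(\chi)$ if $\chi$ is a minimum $\sigma$-separation;
- no arc of $\Delta_\tau$ leaves $U(\psi)$ if $\psi$ is a minimum $\tau$-separation.

Suppose that $\tau$ breaks triple $i=(x,y,z)$, with witness $\psi_i$. Since $y^{\rm out}\notin U(\psi_i)$ and $z^{\rm in}\in U(\psi_i)$, the segment contains an arc $\alpha_i$ that enters $U(\psi_i)$. By $(*)$, this arc is not in $\Phi_\tau$, so it belongs to $\Delta_\tau$. It lies on one of the paths of the decomposition, because a cycle through it would have to leave $U(\psi_i)$.

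Likewise, $-\psi_i$ is a minimum $\bar\tau$-separation with $x^{\rm out}\notin U(-\psi_i)$ and $y^{\rm in}\in U(-\psi_i)$. So the segment contains an arc $\beta_i$ that enters $U(-\psi_i)$ and lies on one of the paths of $\Delta_{\bar\tau}$.

The *type* of triple $i$ is the pair of decomposition paths that contain $\alpha_i$ and $\beta_i$. There are fewer than $4k^2$ types.

**Counting the broken triples.** Let $i$ and $j$ be broken triples of the same type, with $i$ in an earlier block. The path containing $\alpha_i$ and $\alpha_j$ never enters the set $U(\chi)$ given by $(**)$. Hence it visits $\alpha_i$ before $\alpha_j$. After $\alpha_i$ it stays inside $U(\psi_i)$. Therefore the segment of $j$ contains a vertex with $\psi_i\ge0$.

The same argument for $\beta_i$ and $\beta_j$ shows that the segment of $j$ contains a vertex with $\psi_i\le0$. So this segment contains a zero of $\psi_i$ or an edge that crosses $\psi_i$. The segments are disjoint and $\mathrm{ord}_{F_0}(\psi_i)\le k-1$, so for a fixed $i$ there are at most $k-1$ such triples $j$.

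Thus each type has at most $k$ triples in the first block where it appears, and at most $k-1$ triples in all later blocks together. Hence $\tau$ breaks fewer than $8k^3$ triples. The same bound holds for $\bar\tau$. ∎

**Corollary 3.6.** *Let $\mathcal D$ be a distribution over critical pairs, and let $X\subseteq V$ satisfy $|X|\ge100k^3/\theta^2$. Then some triple in $X^3$ is bad for $\tau\sim\mathcal D$ with probability at most $\theta$.*

*Proof.* If some $y\in X$ is active with probability at most $\theta$, take $(y,y,y)$. Otherwise, some pair $\sigma$ has at least $\theta|X|\ge100k^3/\theta$ active vertices in $X$. Lemma 3.5 then gives at least $20k^3/\theta-k\ge16k^3/\theta$ triples, and fewer than $16k^3$ of them are bad for any $\tau$. The claim follows by averaging. ∎

*Proof of Lemma 3.3.* By the minimax theorem, it suffices to find, for each distribution $\mathcal D$ over critical pairs, one patch that fails $\tau\sim\mathcal D$ with probability at most $\eta$.

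Call an edge *heavy* if, with probability greater than $\theta$, its endpoints are the two vertices of $\tau$. There are fewer than $1/\theta$ heavy edges. Call an arc $(p,y)$ of $H$ *safe* if there are non-heavy edges $px,pz\in H$ such that $(x,y,z)$ is bad with probability at most $\theta$. The vertices $x,y,z$ need not be distinct. For each safe arc, fix such edges $px,pz$ and call them its *helpers*.

Fewer than $B$ unsafe arcs leave any vertex $p$. Otherwise, at least $B-1/\theta\ge100k^3/\theta^2$ of them lie on non-heavy edges. Corollary 3.6, applied to their heads, would then show that one of them is safe.

Block the unsafe arcs and apply Lemma 2.4. We obtain walks from $u$ and from $v$ to a common vertex $m$ that together use at most $2t-1$ arcs, all safe. Let $J$ consist of the helpers of these arcs. Then $J$ is a patch.

With probability at least $1-3\theta(2t-1)\ge1-\eta$, none of the corresponding triples is bad for $\tau$, and no helper joins the two vertices of $\tau$. We claim that in this event $J$ does not fail $\tau$.

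Suppose that $\chi$ is tight for $\tau$ and is crossed by no edge of $J$. Consider an arc $(p,y)$ of one of the walks, with helpers $px$ and $pz$. If $\chi(p)=1$, then $\chi(x),\chi(z)\ge0$, and (2) gives $\chi(y)=1$. Symmetrically, $\chi(p)=-1$ implies $\chi(y)=-1$. Following the walk from $u$ gives $\chi(m)=1$, while following the walk from $v$ gives $\chi(m)=-1$. This is a contradiction. ∎

### 3.3 Reducing the number of pairs

It remains to prove Lemma 3.4. For $T\subseteq V$, let $\mathcal R(T)$ be the set of all $(\chi,\sigma)$ such that $\sigma$ is a critical pair with both vertices in $T$, the separation $\chi$ is tight for $\sigma$, and $\chi$ has no zero in $T$. The following uncrossing lemma is proved in Appendix A.

**Lemma 3.7.** *If $(\chi,\sigma),(\psi,\tau)\in\mathcal R(T)$, then each of $\chi\wedge\psi$ and $\chi\vee\psi$ is tight for $\sigma$ or for $\tau$, and has no zero in $T$.*

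*Proof of Lemma 3.4.* As in [10], form random sets $T_1,\dots,T_M$ by placing each vertex in each set independently with probability $1/k$. Consider distinct $a,b$ and a set $C\subseteq V\setminus\{a,b\}$ with $|C|\le k-1$. A given $T_j$ contains $a,b$ and avoids $C$ with probability at least $1/(3k^2)$. So the probability that no $T_j$ does is at most $\exp(-M/(3k^2))\le n^{-2k}$.

There are fewer than $n^{2k}$ choices of $(a,b,C)$. Hence we can fix $T_1,\dots,T_M$ so that every choice is served by some $T_j$. A tight separation has at most $k-1$ zeros, so each tight separation, together with its pair, belongs to some $\mathcal R(T_j)$.

For each $j\le M$, each $x,y\in V$ (possibly equal), and each $\alpha,\beta\in\{-1,0,1\}$, fix one member of $\mathcal R(T_j)$ whose separation has value $\alpha$ at $x$ and $\beta$ at $y$, if such a member exists. Let $\Sigma(x,y)$ consist of the pairs of the members fixed for $x,y$. Then $|\Sigma(x,y)|\le9M$.

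Now let $(\chi,\sigma)\in\mathcal R(T_j)$ and $\emptyset\ne Y\subseteq V$. For $x,y\in Y$, let $g_{xy}$ be the separation fixed for $j,x,y,\chi(x),\chi(y)$. It exists because $(\chi,\sigma)$ itself qualifies. Following [1], define
$$\chi^*=\bigvee_{x\in Y}\ \bigwedge_{y\in Y}g_{xy}.$$

Consider $s\in Y$. Every inner minimum is at most $\chi(s)$ at $s$, because of its term $y=s$. The inner minimum with $x=s$ equals $\chi(s)$ at $s$. So $\chi^*$ agrees with $\chi$ on $Y$.

By repeated application of Lemma 3.7, $\chi^*$ is tight for the pair that was fixed with one of the separations $g_{xy}$. That pair belongs to $\Sigma(x,y)$. ∎

## APPENDIX

### A Proving Lemma 3.7

Write $\sigma=(a,b)$, $\tau=(a',b')$, $\lambda=\kappa_F(\sigma)$ and $\lambda'=\kappa_F(\tau)$. Assume without loss of generality that $\lambda\ge\lambda'$. By tightness, $\mathrm{ord}_F(\chi)=\lambda$ and $\mathrm{ord}_F(\psi)=\lambda'$.

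Define the four *corners*
$$q_1=\chi\wedge\psi,\qquad q_2=-(\chi\vee\psi),\qquad q_3=\chi\wedge(-\psi),\qquad q_4=(-\chi)\wedge\psi,$$
and let $d_i=\mathrm{ord}_F(q_i)$. The edge $e$ crosses neither $q_3$ nor $q_4$, since both have value $-1$ at $u$ and at $v$. Apply Observation 3.2 to $\chi,\psi$ with respect to $F$, and to $\chi,-\psi$ with respect to $F_0$. This gives
$$d_1+d_2\le\lambda+\lambda',\qquad\qquad d_3+d_4\le\lambda+\lambda'-2.\tag{A-1}$$

Each vertex of $T$ has value $1$ in exactly one corner, which we say *holds* it, and value $-1$ in the other three. In particular, $\chi\wedge\psi$ and $\chi\vee\psi$ have no zero in $T$. The possible locations are:

| Vertex | Held by |
|---|---|
| $a$ | $q_1$ or $q_3$ |
| $b$ | $q_2$ or $q_4$ |
| $a'$ | $q_1$ or $q_4$ |
| $b'$ | $q_2$ or $q_3$ |

A corner that holds $a$ or $b$ separates these two vertices, so its order with respect to $F$ is at least $\lambda$. Similarly, a corner that holds $a'$ or $b'$ has order at least $\lambda'$. The second inequality in (A-1) therefore implies that:

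1. $q_1$ holds $a$ or $a'$;
2. $q_2$ holds $b$ or $b'$;
3. $q_1$ holds $a$ or $q_2$ holds $b$ (here we use $\lambda\ge\lambda'$).

Suppose that $q_1$ holds $a$. Then $d_1\ge\lambda$, and $d_2\ge\lambda'$ by item 2. The first inequality in (A-1) forces $d_1=\lambda$ and $d_2=\lambda'$. So $\chi\wedge\psi$ is a $\sigma$-separation of order $\lambda$ with respect to $F$. If $q_2$ holds $b'$, then $\chi\vee\psi$ is a $\tau$-separation of order $\lambda'$. If $q_2$ holds $b$, then $\lambda=\lambda'$ and $\chi\vee\psi$ is a $\sigma$-separation of order $\lambda$.

The remaining case of item 3, in which $q_2$ holds $b$, is symmetric, with item 1 in place of item 2.

Finally, both $\chi\wedge\psi$ and $\chi\vee\psi$ have value $1$ at $u$ and $-1$ at $v$. Removing $e$ therefore lowers each of their orders by one. So each is a minimum separation for its pair with respect to $F_0$, and is tight for that pair. ∎
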